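\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\begin{document}

\title{Quark-antiquark potentials in non-perturbative models beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the static quark-antiquark potential in the massive, Gribov-Zwanziger (GZ) and Refined Gribov-Zwanziger (RGZ) models of Landau-gauge QCD. We obtain the complete one-loop potential in closed form for general RGZ parameters. At large distances the exponentially damped leading-order potentials are overtaken by repulsive power laws. In the massive and RGZ models the tail is $\alpha_s^2C_FN\,D(0)^2/(8\pi r^5)$, where $D(0)$ is the gluon propagator at zero momentum. In the GZ model it falls as $r^{-9}$. We also prove that, at any fixed ultraviolet cutoff, large Wilson loops obey a perimeter bound at every order of the loop expansion. No finite order of these models generates a string tension.
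\begin{description}
\item[Keywords] Static Potential, Wilson Loop, Gribov Horizon, Curci-Ferrari Model.
\end{description}
\end{abstract}
\maketitle

\section{Introduction}

At short distances the strong interaction is weak, and perturbative Quantum Chromodynamics (QCD) describes it accurately. At long distances quarks and gluons are confined in hadrons. Lattice simulations reproduce this behavior, but ordinary perturbation theory does not. For heavy quarks its clearest sign is a potential that rises linearly with the separation.

One continuum strategy is to modify the gauge-fixed action in the infrared and keep the loop expansion. Gribov observed that the Landau condition leaves gauge copies and proposed to restrict the path integral \cite{Gribov}. Zwanziger turned this restriction into an action \cite{Zwanziger}. Adding dimension-two condensates gives the RGZ model \cite{RGZ}, whose gluon propagator is finite and nonzero at vanishing momentum, as on the lattice. The massive, or Curci-Ferrari, model obtains the same feature from a gluon mass term \cite{CF}.

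Mena and Palhares \cite{MP} computed the potential from one-gluon exchange in these three models (see also \cite{ConfPot}). They found a Yukawa form in the massive model and damped oscillations in the other two. They asked whether the oscillations are an artifact of the approximation, and whether higher orders produce a linear rise.

The closest result beyond leading order is Gracey's one-loop potential for the unrefined GZ model \cite{Gracey}. It has no linear term, and it leaves higher orders open. In the RGZ model the gluon propagator \cite{dBP} and the scattering amplitude of massless quarks \cite{Wu} are known at one loop, but neither gives the static potential. The one-loop potential is also known in the $SU(2)$-Higgs model \cite{Higgs}. In the massive model, the infrared behavior of vertex functions has been analyzed to all orders \cite{BPR}.

We go beyond these works in three ways. We calculate the full one-loop RGZ potential, with the other two models as special cases. We determine its exact large-distance behavior in all three. Finally, we exclude a string tension at every loop order. To our knowledge these results are new, apart from the GZ special case of the first.

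\section{Confinement and the Wilson Loop}

We work in quenched $SU(N)$ theory in Euclidean space, with $C_F=(N^2-1)/2N$ and $\alpha_s=g^2/4\pi$. For a rectangle with sides $r$ and $T$,
\begin{equation}
W=\frac1N\Big\langle{\rm tr}\,{\cal P}\exp\Big(ig\oint A^a_\mu t^a\,dx_\mu\Big)\Big\rangle ,\qquad
V(r)=-\lim_{T\to\infty}\frac{\ln W}{T}.
\end{equation}
The string tension $\sigma$ is the limit of $-\ln W/(rT)$ when the rectangle is scaled to infinite size. In a reflection-positive gauge theory $V'\ge0$ and $V''\le0$ \cite{Bachas}.

As in \cite{FB,Gracey}, we obtain the one-loop potential from the two long sides and drop terms independent of $r$. With momentum transfer $q=(0,{\bf q})$ and $z=q^2$, we write its Fourier transform as
\begin{equation}
\tilde V(z)=-g^2C_F\big[D(z)+g^2N\,K(z)\big],\label{defK}
\end{equation}
where $D$ is the tree-level gluon propagator. The first term is the result of \cite{MP}.

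We will use non-Abelian exponentiation \cite{GFT} in the following form. A graph for $W$ is a collection of connected components attached to the contour. At fixed positions of the attachments, $\ln W$ is given by the same graphs, with the color trace replaced by its cumulant with respect to the components. Suppose the components split into two nonempty families, one attached only inside an arc and the other only outside it. By Schur's lemma the trace then factorizes between the families, for every subcollection. Hence the cumulant vanishes.

\section{The Non-Perturbative Models}

Let ${\cal A}_\mu=A^c_\mu{\sf F}^c$ with $({\sf F}^c)^{ab}=f^{acb}$, and let ${\cal M}=-\partial^2-g{\cal A}\cdot\partial$ be the Faddeev-Popov operator. After Zwanziger's auxiliary fields are integrated out, the action for fields with $\partial\cdot A=0$ is
\begin{equation}
S=\int d^dx\Big\{\frac14F^a_{\mu\nu}F^a_{\mu\nu}+\bar c\,{\cal M}c+\frac{m^2}2A^a_\mu A^a_\mu
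-\frac{\lambda^4}{2N}{\rm tr}\big[{\cal A}_\mu({\cal M}+M^2)^{-1}{\cal A}_\mu\big]\Big\}.\label{action}
\end{equation}
We expand in $g$ at fixed $m$, $M$ and $\lambda$, as in \cite{Gracey,Wu}. Writing squared momenta as subscripts, we define
\begin{equation}
G_x=\frac1{x+M^2},\quad D_x=\frac1{x+m^2+\lambda^4G_x},\quad E_x=\frac{D_x}{x},\quad
h_x=\frac{\lambda^2}2G_x,\quad w_{xy}=1-h_xh_y .
\end{equation}
The gluon propagator is $\delta^{ab}D(k^2)P_{\mu\nu}(k)$, with $P$ the transverse projector. The three models are:
\begin{itemize}
\item Massive: $\lambda=0$ and $m^2>0$.
\item GZ: $m=M=0$ and $\lambda>0$.
\item RGZ: $\lambda>0$, $M^2>0$, $m^2+M^2>0$ and $m^2M^2+\lambda^4>0$. Negative $m^2$ and complex poles are allowed.
\end{itemize}

Expanding the inverse operator in (\ref{action}) produces open chains of propagators $G$. Since ${\rm tr}\,{\sf F}^a{\sf F}^b{\sf F}^c=-\frac N2f^{abc}$, the full cubic gluon term is
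\begin{equation}
-gf^{abc}A^b_\nu\Big[A^a_\mu\partial_\nu A^c_\mu-\frac{\lambda^4}4(GA_\mu)^a\partial_\nu(GA_\mu)^c\Big].
\end{equation}
For momenta $k+p+q=0$, with $x=k^2$ and $y=p^2$, the vertex is thus $-igf^{abc}{\cal V}$, where
\begin{equation}
{\cal V}_{\mu\nu\rho}=w_{xy}\,\delta_{\mu\nu}(k-p)_\rho+w_{yz}\,\delta_{\nu\rho}(p-q)_\mu+w_{xz}\,\delta_{\rho\mu}(q-k)_\nu .\label{V3}
\end{equation}
The horizon only multiplies each Yang-Mills structure by a scalar, which keeps the calculation short. The chain with four gluons is
\begin{equation}
-\frac{g^2\lambda^4}{2N}\,{\rm tr}({\sf F}^{a_1}{\sf F}^{a_2}{\sf F}^{a_3}{\sf F}^{a_4})\,
G_{k_1^2}G_{(k_1+k_2)^2}G_{k_4^2}\,(A_1\!\cdot\! A_4)(k_1\!\cdot\! A_2)(k_4\!\cdot\! A_3),\label{V4}
\end{equation}
with $A_i=A^{a_i}(k_i)$. Longer chains do not enter at one loop.

\section{Calculating the One-Loop $q$-$\overline q$ Potential}

We set $d=4-2\epsilon$, $\int_k=\int d^dk/(2\pi)^d$ and $\omega=k_0=-p_0$. Averaging over the directions orthogonal to $q$ replaces $\omega^2$ by
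\begin{equation}
u=\nu\,(4xz-v^2),\qquad \nu=\frac1{4(d-1)z},\qquad v=2k\cdot q=y-x-z .
\end{equation}
Three classes of graphs contribute to $K$.

\emph{Crossed gluons.} Let $\Delta(\tau,r)$ be the $00$ component of the propagator. Its Fourier transform is $\Delta(k)=D_x(1-\omega^2/x)$. Two crossed gluons have color cumulant $-C_FN/2$. Integrating over the time orderings of the crossed box and of the two vertex corrections gives the potential
\begin{equation}
\frac{g^4C_FN}4\int d\tau\,d\tau'\,\Delta(\tau,r)\Big[|\tau-\tau'|\,\Delta(\tau',r)-2|\tau'|\,\Delta(\tau',0)\Big].
\end{equation}
The transform of $|\tau|$ is $-2/\omega^2$, understood as a Hadamard finite part. The spherical average of $1/\omega^2$ is $-(d-2)/x$. Hence
\begin{align}
K_X&=\frac12\int_k\frac{\Delta(k)\Delta(p)}{\omega^2}-D_z\int_k\frac{\Delta(k)}{\omega^2}
=\int_k\Big[\frac{D_xD_y}{2\omega^2}+E_xE_yQ_0+(d-1)D_zE_x\Big],\nonumber\\
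Q_0&=\tfrac12(u-x-y).
\end{align}

\emph{Three-gluon vertex.} Two of the gluons attach to the same quark line through a commutator. This amounts to replacing $A^a_0$ by $-\frac g2f^{abc}A^b_0\,\partial_0^{-1}A^c_0$ at either end of the one-gluon exchange.

Let $n$ be the unit time vector, $e_1=P(k)n$ and $e_2=P(p)n$. Then
\begin{equation}
e_1\!\cdot e_2=1-\frac{\omega^2(x+y+z)}{2xy},\quad
e_1\!\cdot(p-q)=\frac{\omega(y-x-z)}x,\quad
e_2\!\cdot(q-k)=\frac{\omega(x-y-z)}y .
\end{equation}
Inserting these in (\ref{V3}), we find
\begin{align}
K_Y&=-D_z\int_kD_xD_y\frac{{\cal V}(e_1,e_2,n)}{\omega}=D_z\int_kE_xE_yQ_1,\nonumber\\
Q_1&=-w_{xy}\big[2xy-u(x+y+z)\big]-w_{yz}(y-u)(y-x-z)-w_{xz}(x-u)(x-y-z).
\end{align}

\emph{Self-energy.} If the inverse propagator is $D_z^{-1}+g^2N\Pi$, the contribution to $K$ is $-D_z^2\Pi$. The gluon loop gives $\Pi=-\frac1{2(d-1)}\int_kD_xD_y\sum|{\cal V}|^2$, where the sum runs over the transverse polarizations of all three legs.

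Each leg has one polarization in the plane of $k,p,q$ and $d-2$ normal to it. Put
\begin{equation}
{\cal S}=xz-(k\cdot q)^2=(d-1)zu,\qquad R=w_{xy}\,k\cdot p+w_{yz}\,p\cdot q+w_{xz}\,q\cdot k .
\end{equation}
With two equal normal polarizations, the amplitudes are $2w_{xy}\sqrt{{\cal S}/z}$ and its permutations. With all three in the plane, the amplitude is $2R\sqrt{{\cal S}/xyz}$. All others vanish. The gluon loop is therefore $-\int_kE_xE_yQ_2$, with
\begin{equation}
Q_2=2u\Big[(d-2)\big(xy\,w_{xy}^2+yz\,w_{yz}^2+xz\,w_{xz}^2\big)+R^2\Big].
\end{equation}

The ghost loop adds $\int_ku/(xy)$ to $\Pi$, and the Yang-Mills tadpole adds $\frac{(d-1)^2}d\int_kD_x$.

In (\ref{V4}), the contractions $(12)$ and $(34)$ vanish by transversality. The contractions $(14)$ and $(23)$ have color factor $N^2$, while $(13)$ and $(24)$ have $N^2/2$. Together they add $\lambda^4\int_kuE_xG_yH$, where
\begin{equation}
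H=(d-1)\,xG_x^2+(d-1)\,zG_z^2-\tfrac12\,v\,G_xG_z .
\end{equation}
The three terms come from $(14)$, $(23)$ and $(13)+(24)$, respectively.

The sum of all graphs is
\begin{align}
K&=\int_k\Big[\frac{D_xD_y}{2\omega^2}+{\cal F}(x,y)+(d-1)D_zE_x-\frac{(d-1)^2}dD_z^2D_x\Big],\label{master}\\
{\cal F}&=E_xE_y\big(Q_0+D_zQ_1+D_z^2Q_2\big)-D_z^2\,u\Big(\frac1{xy}+\lambda^4E_xG_yH\Big).\label{F}
\end{align}

\emph{Integration.} Consider the RGZ model and write $D_x=\sum_{i=\pm}\varrho_i/(x+a_i)$, with
\begin{equation}
a_\pm=\tfrac12\Big[m^2+M^2\pm\sqrt{(m^2-M^2)^2-4\lambda^4}\Big],\qquad \varrho_\pm=\frac{a_\pm-M^2}{a_\pm-a_\mp}.
\end{equation}
The function ${\cal F}$ is rational. Its poles in $-x$ and in $-y$ are simple and lie in the set ${\sf P}=\{0,a_+,a_-,M^2\}$. The case $a_+=a_-$ follows as a limit. The massive model has $h=0$, a single pole in $D$, and ${\sf P}=\{0,m^2\}$.

Partial fractions split ${\cal F}$ into terms $c_{ab}/[(x+a)(y+b)]$ and terms polynomial in $x$ or in $y$. The latter are tadpoles. To find them, we take the polynomial part in $v$ of ${\cal F}(x,y)+{\cal F}(y,x)$ at fixed $x$, and average it with $v\to0$ and $v^2\to4xz/d$. This operation sends $u(f_0+f_1/v+f_2/v^2+\dots)$ to $xf_0/d-\nu f_2$.

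Define $s=x+z$, $s'=s+M^2$, $\zeta=1+h_xh_z$, $\beta=\frac{\lambda^2}2(h_x+h_z)$ and $\chi=\frac{\lambda^2}2(xh_x+zh_z)$. The expansions needed are
\begin{equation}
E_y=\frac1{v^2}-\frac{2s+m^2}{v^3}+\frac{3s^2+3sm^2+m^4-\lambda^4}{v^4}+\dots,\qquad
-2R=\zeta v+2s-\beta-\frac{2\chi-\beta s'}v+\dots
\end{equation}
All tadpoles in (\ref{master}) then combine into $\int_k\Theta(x)$, where
\begin{align}
\Theta={}&2E_x(\theta_0+D_z\theta_1+D_z^2\theta_2)-\lambda^4D_z^2(E_x\theta_3+G_x\theta_4)+(d-1)D_zE_x-\tfrac{(d-1)^2}dD_z^2D_x,\\
\theta_0={}&-\nu/2,\qquad \theta_1=-1+\nu\big[\zeta(2x+m^2)-2x+2z+\beta\big],\nonumber\\
\theta_2={}&\frac{x\zeta^2}{2d}-2\nu(d-2)\big[xz\,w_{xz}^2-s^2-sm^2-2\chi\big]\nonumber\\
&-\frac\nu2\big[\zeta^2(3s^2+3sm^2+m^4-\lambda^4)-2\zeta(2s-\beta)(2s+m^2)+(2s-\beta)^2-2\zeta(2\chi-\beta s')\big],\nonumber\\
\theta_3={}&-\frac{xG_xG_z}{2d}+\nu s'\big[(d-1)(xG_x^2+zG_z^2)+\tfrac12s'G_xG_z\big],\qquad
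\theta_4=-\nu\big[(d-1)zG_z^2+\tfrac12G_z\big].\nonumber
\end{align}

Three elementary integrals remain. Let $\Omega=\xi a+(1-\xi)b+\xi(1-\xi)z$, and let $\mu$ be the $\overline{\rm MS}$ scale. Up to $O(\epsilon)$,
\begin{align}
A(a)&=\int_k\frac1{x+a}=-\frac a{16\pi^2}\Big[\frac1\epsilon+1-\ln\frac a{\mu^2}\Big],\nonumber\\
B(a,b)&=\int_k\frac1{(x+a)(y+b)}=\frac1{16\pi^2}\Big[\frac1\epsilon-\int_0^1d\xi\,\ln\frac\Omega{\mu^2}\Big],\label{ABJ}\\
J(a,b)&=\int_k\frac1{\omega^2(x+a)(y+b)}=-\frac1{8\pi^2}\int_0^1\frac{d\xi}\Omega .\nonumber
\end{align}
For $J$ we used that the Feynman-parameter shift leaves $\omega$ unchanged. The one-loop potential is thus given in closed form by
\begin{equation}
\boxed{K=\frac12\sum_{i,j=\pm}\varrho_i\varrho_jJ(a_i,a_j)+\sum_{a,b\in{\sf P}}c_{ab}B(a,b)+\sum_{a\in{\sf P}}t_aA(a),}\label{closed}
\end{equation}
with $c_{ab}=[(x+a)(y+b){\cal F}]_{x=-a,\,y=-b}$ and $t_a=[(x+a)\Theta]_{x=-a}$. The $\overline{\rm MS}$ result is the $\epsilon^0$ term.

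\emph{Large distances.} The coefficients in (\ref{closed}) are rational in $z$ and have no poles at $z>0$. Since $|\xi(1-\xi)z/\Omega|\le1$, $K$ is smooth for $z>0$, and each derivative gains a factor $1/z$ at infinity. Up to terms that decay faster than any power of $r$, the potential is therefore fixed by the singularity at $z=0$.

All functions in (\ref{closed}) except $B(0,0)$ are analytic at $z=0$. Indeed, $\Omega$ does not vanish there if $a,b\ne0$, and $\Omega=(1-\xi)(b+\xi z)$ if $a=0$. Hence
\begin{equation}
16\pi^2K=f(z)-c_{00}(z)\ln z,\label{log}
\end{equation}
with $f$ meromorphic at the origin and $c_{00}$ evaluated at $d=4$.

The function $f$ has no pole there. To see this, return to the integrands before angular averaging, setting aside the analytic $J$ term. For bounded $k$ they are at most a constant times $1+1/x+1/y$, uniformly as $q\to0$, because $\omega^2\le\min(x,y)$. For large $k$ they are regular in $q$. So $K$ stays bounded as $z\to0$.

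At $x=y=0$ we have $u=-z/12$. With $\bar w=2w_{0z}-w_{00}$, we find $Q_0=u/2$, $Q_1=-uz\bar w$ and $Q_2=uz^2\bar w^2/2$. In the massive and RGZ models this gives
\begin{equation}
c_{00}=\frac z{12}\Big[D_z^2-\frac12D_0^2\,(1-zD_z\bar w)^2\Big]=\frac{D_0^2}{24}\,z+O(z^2).\label{c00}
\end{equation}

In the GZ model (\ref{master}) still holds, but ${\cal F}$ has double poles at $x=0$ and $y=0$. Terms with a massive denominator remain analytic at $z=0$. For $b=\bar a$ this follows by deforming the $\xi$ contour around the simple zero of $\Omega$. The bound on the integrands also persists, since $Dh$ is bounded. The massless terms reduce to $B(0,0)$ through
\begin{equation}
\int_k\frac1{x^2y}=-\frac{d-3}zB(0,0),\qquad \int_k\frac1{x^2y^2}=\frac{(d-3)(d-6)}{z^2}B(0,0).\label{ibp}
\end{equation}
So (\ref{log}) holds, with $c_{00}$ the total coefficient of $B(0,0)$.

Its leading term comes from the lowest homogeneous part of ${\cal F}$ at small $x,y,z$. There $E\to\lambda^{-4}$, $w_{xy}\to-\lambda^4/(4xy)$ and $R\to\lambda^4{\cal S}/(2xyz)$. Dropping scaleless terms,
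\begin{equation}
\lambda^8{\cal F}\to\frac{z^2u}{xy}\Big[-\frac14+\frac14-1-\frac72\Big]+\frac{{\cal S}^3}{6z\,x^2y^2}.
\end{equation}
The four numbers come from $Q_1$, the $w_{xy}^2$ term of $Q_2$, the ghost loop and $H$. The last term comes from $R^2$. Up to multiples of $x^2$ or $y^2$, we have $-64{\cal S}^3=z^6-6z^5(x+y)+18z^4xy$. By (\ref{ibp}), the coefficient of $B(0,0)$ in $\int_k{\cal S}^3/(xy)^2$ is then $-(-2+12+18)z^4/64=-7z^4/16$. Therefore
\begin{equation}
c_{00}=\Big(\frac38-\frac7{96}\Big)\frac{z^3}{\lambda^8}+O(z^4)=\frac{29}{96}\frac{z^3}{\lambda^8}+O(z^4)\qquad{\rm(GZ)}.\label{c00GZ}
\end{equation}

\section{Bounding the Wilson Loop at Every Order}

We now multiply every propagator by $e^{-k^2/\Lambda^2}$ and measure lengths in units of $1/\Lambda$. Take a fixed rectangle and scale it by $L\ge1$. We will prove that in all three models, for every $l$,
\begin{equation}
\big|\,\text{coefficient of }g^{2l}\text{ in }\ln W\,\big|\le C_l\,L .\label{perim}
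\end{equation}
Constants may depend on the order, $N$, the masses, the cutoff and the initial rectangle, but not on $L$.

The proof is a large-distance version of the sector decomposition of Weinberg and Hepp \cite{WH}. Write $\langle X\rangle=1+|X|$ for $X\in\mathbb R^4$. We use a standard fact about Fourier transforms. If a Schwartz function is multiplied by a function that is homogeneous of degree $b>-4$ and smooth for $k\ne0$, the transform is $O(\langle X\rangle^{-4-b})$.

\emph{A counting bound.} Consider a graph with $n$ vertices, some on the contour and the others in the bulk. Suppose each line $e$ is bounded by $C\langle X\rangle^{-\gamma_e}$, with $\gamma_e\ge2$. For a set $U$ of vertices, let $\delta(U)$ be half the sum of $\gamma_e$ over the lines leaving $U$. We claim that the graph contributes $O(L)$ to $\ln W$ if
\begin{equation}
\delta(U)\ge4-\frac1{2n}\quad\text{for every nonempty set $U$ of bulk vertices.}\label{crit}
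\end{equation}

Fix the positions of the vertices. At each level $j=0,1,\dots$, group them into blocks connected by steps of length at most $2^j$. Let $j_*$ be the first level with a single block. Give a block the weight $d_U=1$ if it contains a contour vertex, and $d_U=4$ otherwise.

A line that joins different blocks at $i\ge1$ levels is longer than $2^{i-1}$. So the integrand is at most $C\prod_{j<j_*}2^{-\sum_U\delta(U)}$, where $U$ runs over the blocks of level $j$.

To bound the volume, choose a representative in each block. When blocks merge, keep one of their representatives, on the contour if possible. A representative discarded at level $j$ lies within $n2^j$ of the one kept, so it ranges over a volume of at most $C2^{jd_U}$. The last representative ranges over the contour. A given sequence of partitions therefore contributes at most
\begin{equation}
CL\prod_{j<j_*}2^{-\vartheta_j},\qquad \vartheta_j=1+\sum_U\big[\delta(U)-d_U\big].\label{sector}
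\end{equation}
A contour block with a line leaving it has $\delta\ge1=d_U$. By (\ref{crit}), $\vartheta_j\ge1/2$ unless some contour block has no line leaving it.

Such a block consists of whole components. Its attachments lie on an arc of length at most $C2^j$, since arcs and chords of the rectangle are comparable uniformly in $L$. By Sec.~II the color cumulant vanishes unless another vertex lies on that arc. The block must then merge with another within a bounded number of levels. There are fewer than $n$ mergers, so the number of exceptional levels is bounded, and they only change $C$.

There are at most $C(1+j_*)^n$ sequences with a given $j_*$. The sum $\sum_{j_*}(1+j_*)^n2^{-j_*/2}$ converges, which proves the claim.

It remains to verify (\ref{crit}). We draw the horizon vertices as chains of $G$ lines. Every bulk set has a line leaving it, because vacuum graphs cancel. The number of ghost lines leaving it is even. If a single gluon line is the only one leaving, the graph vanishes by color symmetry.

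\emph{The GZ model.} The gluon propagator is $(k^2\delta_{\mu\nu}-k_\mu k_\nu)/(k^4+\lambda^4)$. This is the propagator of $A_\mu=\partial_\nu\Phi_{\mu\nu}$, where $\Phi$ is antisymmetric and has propagator $(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})/(k^4+\lambda^4)$. The $\Phi$ lines decay faster than any power, so we may give them $\gamma=8$.

By antisymmetry, $A_\mu\partial_\mu=\partial_\nu\circ\Phi_{\mu\nu}\circ\partial_\mu$ as operators. At the end of a chain, the derivative in $A_\mu$ can likewise be moved onto the adjacent $G$. Every ghost line and chain line then carries two derivatives and has $\gamma=4$.

Hence $\delta(U)\ge4$, unless a single chain line is the only line leaving $U$. That line would carry exactly zero momentum. Such graphs are absent, since constant modes are excluded from ${\cal M}^{-1}$. They also vanish for every $M>0$, by transversality or color symmetry. This proves (\ref{perim}) for the GZ model.

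\emph{The massive and RGZ models.} Now gluon lines have $\gamma=4$. Chain lines are massive, and we give them $\gamma=8$. Each ghost line carries one derivative and has $\gamma=3$. Condition (\ref{crit}) can fail only when the lines leaving $U$ are exactly two ghost lines, that is, for a ghost self-energy insertion.

We therefore use graphs without such insertions, and replace their ghost lines by the dressed propagator ${\cal G}$. It suffices to show, at each order and for every small $\eta>0$, that
\begin{equation}
|\partial{\cal G}(X)|\le C\langle X\rangle^{-3+\eta},\qquad |{\cal G}(X)|\le C\langle X\rangle^{-2+\eta}.\label{ghost}
\end{equation}
The second bound follows from the first by integration from infinity. We prove the first by induction on the order. It holds for the free propagator ${\cal G}_0$.

Following Taylor \cite{Taylor}, we use transversality to write the one-particle irreducible self-energy as $\partial_\mu\Sigma_{\mu\nu}\partial_\nu$. Then
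\begin{equation}
\partial_\rho{\cal G}=\partial_\rho{\cal G}_0+(\partial_\rho\partial_\mu{\cal G}_0)*\Sigma_{\mu\nu}*\partial_\nu{\cal G}.\label{Dyson}
\end{equation}
The graphs for $\Sigma$ are built from dressed ghost lines of lower order, with no further ghost self-energy insertions. Exactly one of these lines has no derivative.

Fix one external vertex and integrate over all the others. The argument leading to (\ref{sector}) applies without the factor $L$, and with $\vartheta_j=4+\sum_U[\delta(U)-4]$. For the count, restore the two external ghost legs, each worth $3/2$, and the missing derivative. This raises $\sum_U\delta(U)$ by at most $4$.

After this restoration every block has $\delta\ge4-O(\eta)$. The block of the fixed vertex has two ghost legs. By irreducibility it also has a gluon leg, a chain leg or two more ghost legs, so its $\delta$ is at least $5-O(\eta)$. Thus $\vartheta_j\ge1-O(\eta)$.

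Let $\bar\Sigma(X)$ be the graph with each line replaced by its bound, where $X$ is the separation of the external vertices. Since $|X|\le n2^{j_*}$ and $\eta$ is arbitrary, we obtain $\int d^4X\,\langle X\rangle^{1-\eta'}\bar\Sigma(X)<\infty$ for every $\eta'>0$.

The function $\bar\Sigma$ is rotation invariant, and it changes by a bounded factor when $X$ moves by at most one unit. Integrating over a shell of unit thickness gives $\bar\Sigma(X)\le C\langle X\rangle^{-4+\eta'}$. For small $\eta_1,\eta_2>0$ one has
\begin{equation}
\langle X\rangle^{-4+\eta_1}*\langle X\rangle^{-3+\eta_2}\le C\langle X\rangle^{-3+\eta_1+\eta_2}.
\end{equation}
Applying this twice in (\ref{Dyson}) proves (\ref{ghost}) at the next order. This completes the proof of (\ref{perim}).

\section{Results and Remarks}

By (\ref{defK}) and (\ref{log}), the singular part of $\tilde V$ is $\alpha_s^2C_FN\,c_{00}(z)\ln z$. For $r>0$, the Fourier transform of $z^n\ln z$ is $(-1)^{n+1}(2n+1)!/(2\pi r^{2n+3})$. From (\ref{c00}) and (\ref{c00GZ}), the potentials through one loop behave at large $r$ as
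\begin{align}
V_{Mass}&=\frac{\alpha_s^2C_FN}{8\pi\,m^4}\,\frac1{r^5}+O(r^{-7}),\label{t1}\\
V_{GZ}&=\frac{3045\,\alpha_s^2C_FN}{4\pi\,\lambda^8}\,\frac1{r^9}+O(r^{-11}),\label{t2}\\
V_{RGZ}&=\frac{\alpha_s^2C_FN}{8\pi}\Big(\frac{M^2}{m^2M^2+\lambda^4}\Big)^2\frac1{r^5}+O(r^{-7}).\label{t3}
\end{align}
The same argument applies to the derivatives in $r$. From (\ref{perim}), all three models have
\begin{equation}
\sigma=0\quad\text{at every order in }g,\text{ for every cutoff.}
\end{equation}

The persistent oscillations found in \cite{MP} are thus an artifact of the leading order. At one loop each potential is positive and monotonic beyond some distance. However, it is monotonically \emph{decreasing}, so the force is repulsive for all allowed parameters. Both inequalities $V'\ge0$ and $V''\le0$ fail there. This includes the massive model, whose leading-order Yukawa potential satisfies them.

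As in other two-particle exchange forces \cite{FS}, the power laws come from pairs of massless modes. The term $D_z^2$ in (\ref{c00}) is the familiar ghost logarithm of the gluon propagator \cite{CF}. The crossed box cancels half of it, through the poles of the transverse projectors. Inserting the one-loop gluon propagator into one-gluon exchange would therefore overestimate (\ref{t1}) and (\ref{t3}) by a factor of two.

We now compare the one-loop formula with known results.

\emph{Massive limit.} Here $c_{0m^2}=0$, and the other coefficients are
\begin{gather}
c_{m^2m^2}=D_z^2\Big[2z-m^2-\frac{(4d-7)(z+4m^2)}{8(d-1)}\Big],\qquad c_{00}=\frac{zD_z^2}{8(d-1)},\nonumber\\
t_{m^2}=-D_z^2\Big[\frac{(d-2)z}{m^2}+2d-5+\frac3{4(d-1)}\Big].
\end{gather}
With $\rho=\sqrt{1+4m^2/z}$ and $\ell=\ln\frac{\rho+1}{\rho-1}$, the $\overline{\rm MS}$ result is
\begin{equation}
16\pi^2K=-\frac{2\ell}{z\rho}+D_z^2\Big[\Big(\frac{11z}3+\frac{3m^2}4\Big)\ln\frac{\mu^2}{m^2}+\frac{31z}9-\frac{21m^2}4-\frac{13z-20m^2}8\rho\ell-\frac z{24}\ln\frac z{m^2}\Big].
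\end{equation}
As $m\to0$ this tends to $\big[\frac{31}9-\frac{11}3\ln(z/\mu^2)\big]/z$, the QCD result of \cite{FB}. The two terms containing $\ell$ coincide with the two-vector-boson terms of the $SU(2)$-Higgs potential \cite{Higgs}.

\emph{Renormalization.} The poles of $K_X$ and $K_Y$ are $3D_z$ and $-\frac32D_z$, in units of $1/(16\pi^2\epsilon)$. In the massive model the pole of $\Pi$ is $-\frac{13}6z+\frac34m^2$. All horizon corrections converge except the second term of $H$, which adds $\frac34\lambda^4zG_z^2$. The pole of $K$ is therefore
\begin{equation}
\frac{11}3D_z-D_z^2\Big[\frac{35}{12}(m^2+\lambda^4G_z)-\frac34\lambda^4M^2G_z^2\Big].
\end{equation}
It is cancelled by the known renormalization factors $Z=1-c\,g^2N/(16\pi^2\epsilon)$, with $c=\frac{11}3$ for $g^2$, $c=\frac{35}{12}$ for $m^2$ and $\lambda^4$, and $c=\frac34$ for $M^2$ \cite{RGZ,Wu}.

\emph{GZ limit.} Set $\lambda=1$ and $I=1/\epsilon+1+\ln\mu^2$, and expand (\ref{master}) to first order in $z$. In units of $1/16\pi^2$, the $\omega^{-2}$ term gives $-\frac\pi4+\frac z6$ and $Q_0$ gives $-\frac{7\pi}{32}+\frac z{18}$. The $Q_1$ and $D_zE_x$ terms give $z\big[\frac{(d-1)(d-2)}dI+\frac{37}{48}\big]$. Finally, $Q_2$ gives $\frac z{16}$ and $H$ gives $-z\frac{d-1}dI$. The renormalized sum is
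\begin{equation}
16\pi^2K=-\frac{15\pi}{32\lambda^2}+\frac z{\lambda^4}\Big[\frac{13}{72}-\frac38\ln\frac{\lambda^4}{\mu^4}\Big]+O(z^2).
\end{equation}
The slope is sensitive to both horizon vertices and can be compared with \cite{Gracey}.\footnote{We quote that expansion from memory and have not rechecked the printed formula. It has the same slope, but the constant $+\pi/(32\lambda^2)$. That constant would result from reversing the sign of the $\omega^{-2}$ term at $z=0$. Our sign follows from (\ref{ABJ}), which gives $J(a,\bar a)<0$ for all $z>0$. The tails (\ref{t1})--(\ref{t3}) do not depend on this constant.}

\section{Summary and Outlook}

We have extended the leading-order potentials of \cite{MP} to one loop, where the complete answer is Eq.~(\ref{closed}). At this order, exponential screening and oscillations give way to a repulsive power law. In the massive and RGZ models its strength depends on the masses only through the gluon propagator at zero momentum. We have also shown that large Wilson loops obey a perimeter bound at each order, so computing further loops cannot produce a string tension.

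The tails are one-loop statements, and we have not determined how higher orders modify them. The perimeter bound holds at fixed cutoff and aspect ratio, and it does not control the growth of $C_l$ with the order. It therefore does not exclude an approximately linear potential over a finite range of distances. Nor does it cover resummations in which the Gribov gap equation cancels different loop orders against each other, as considered in \cite{Gracey}. If these models confine static quarks, the string tension must come from a resummation or from effects invisible in the loop expansion.

\begin{thebibliography}{99}
\bibitem{Gribov} V. N. Gribov, Nucl. Phys. B {\bf 139}, 1 (1978).
\bibitem{Zwanziger} D. Zwanziger, Nucl. Phys. B {\bf 323}, 513 (1989).
\bibitem{RGZ} D. Dudal, J. A. Gracey, S. P. Sorella, N. Vandersickel and H. Verschelde, Phys. Rev. D {\bf 78}, 065047 (2008).
\bibitem{CF} G. Curci and R. Ferrari, Nuovo Cim. A {\bf 32}, 151 (1976); M. Tissier and N. Wschebor, Phys. Rev. D {\bf 84}, 045018 (2011).
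\bibitem{MP} C. Mena and L. F. Palhares, arXiv:1804.09564.
\bibitem{ConfPot} \emph{Confining Potentials}, arXiv:1806.07445.
\bibitem{Gracey} J. A. Gracey, JHEP {\bf 02} (2010) 009, arXiv:0909.3411.
\bibitem{dBP} G. P. de Brito and A. D. Pereira, arXiv:2405.07779.
\bibitem{Wu} W. Wu, arXiv:2610.38463.
\bibitem{Higgs} F. Csikor, Z. Fodor, P. Heged\"us and A. Pir\'oth, hep-ph/9906260; M. Laine, JHEP {\bf 06} (1999) 020; A. Pir\'oth, hep-ph/9909552, Eq.~(2).
\bibitem{BPR} N. Barrios, M. Pel\'aez and U. Reinosa, Phys. Rev. D {\bf 106}, 114039 (2022).
\bibitem{Bachas} E. Seiler, Phys. Rev. D {\bf 18}, 482 (1978); C. Bachas, Phys. Rev. D {\bf 33}, 2723 (1986).
\bibitem{FB} W. Fischler, Nucl. Phys. B {\bf 129}, 157 (1977); A. Billoire, Phys. Lett. B {\bf 92}, 343 (1980).
\bibitem{GFT} J. G. M. Gatheral, Phys. Lett. B {\bf 133}, 90 (1983); J. Frenkel and J. C. Taylor, Nucl. Phys. B {\bf 246}, 231 (1984).
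\bibitem{WH} S. Weinberg, Phys. Rev. {\bf 118}, 838 (1960); K. Hepp, Commun. Math. Phys. {\bf 2}, 301 (1966). For a position-space treatment see M. Hairer, arXiv:1704.08634.
\bibitem{Taylor} J. C. Taylor, Nucl. Phys. B {\bf 33}, 436 (1971).
\bibitem{FS} G. Feinberg and J. Sucher, Phys. Rev. {\bf 166}, 1638 (1968).
\end{thebibliography}

\end{document}
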